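\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\SST}{\mathrm{SST}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pat}[1]{\mathsf{#1}}
\newcommand{\ed}[1]{\stackrel{#1}{\longleftrightarrow}}

\begin{document}

\title{A local characterization of queer dual equivalence graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
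  Assaf proved that a set carrying a queer dual equivalence has a Schur $P$-positive generating function. One of her axioms is global. We show that it can be replaced, in every degree, by two multiplicity-one conditions on the first six letters. Six is optimal: conditions on four or five letters force the generating function to be an integer combination of Schur $P$-functions, but allow negative coefficients. We also show that the odd involutions proposed as a route to local axioms do not exist in general, if each is to be built from involutions of no larger index.
\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}
%

Schur $P$-functions play the same role for projective representations of the symmetric group that Schur functions play for ordinary ones \cite{Ste89}, and one often wishes to prove that a given quasisymmetric function is a nonnegative combination of them. For Schur functions, Assaf's dual equivalence \cite{Ass15} reduces the analogous problem to constructing involutions $\psi_2,\ldots,\psi_{n-1}$ on a set of objects with descents. By work of Roberts \cite{Rob14} and Assaf \cite{Ass15}, it is enough to check that distant involutions commute and to inspect six consecutive letters at a time. Assaf \cite{Ass18} and Billey, Hamaker, Roberts, and Young \cite{BHRY14} developed a parallel local theory for objects with peak sets.

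In \cite{Ass21}, Assaf keeps the descent sets and the dual equivalence, and adds one involution $\psi_0$ that commutes with $\psi_i$ for $i\geq 4$. She requires the equivalence classes on the first two, three and four letters to be Schur $P$-functions. She also imposes a global axiom: for every $k$, two elements of a class on the first $k$ letters are joined by a path using $\psi_{k-1}$ at most twice. Her main theorem says that the generating function of each class is then a Schur $P$-function. She singles out the global axiom as the chief obstacle to applications. Arguing that these involutions alone admit no local characterization, she proposes to look for further \emph{odd} involutions \cite[\S8]{Ass21}. A similar difficulty arises for queer crystals, where Gillespie, Hawkes, Poh, and Schilling \cite{GHPS20} showed that the local axioms of Assaf and Oguz \cite{AO20} are insufficient and completed them with non-local ones.

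In this paper we give a local characterization that uses no further involutions. Theorem~\ref{thm:main} states that if the classes on the first $k$ letters are Schur $P$-functions for $k\leq 6$, then this holds for all $k$. Beyond Assaf's conditions on four letters, one need only check that $s_{221}$ occurs at most once in each class on five letters and $s_{2211}$ at most once in each class on six letters. The proof also gives a rule for the Schur $P$-coefficients (Corollary~\ref{cor:rule}).

Section~\ref{sec:sharp} determines what happens with fewer letters. With three, the generating function need not lie in the span of the Schur $P$-functions. With four or five it is always an integer combination of them, but it can equal $P_{42}-P_{321}$ and $P_{532}-P_{4321}$, respectively. So six letters are needed even for positivity, and neither multiplicity condition can be dropped. Section~\ref{sec:odd} gives an obstruction to the odd involutions in degree $10$.

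Our method is to describe how $\psi_0$ passes between ordinary dual equivalence classes: it moves a single cell of the shape. The idea of forming a graph on the type A components appears for crystals in \cite{GHPS20}, and our induction from the top of this graph is modeled on Stembridge's argument for simply-laced crystals \cite{Ste03}.

%
\section{Symmetric functions}
%

We identify a partition with its Young diagram, and write $221$ for $(2,2,1)$. The \newword{content} of a cell is its column index minus its row index. A \newword{corner} is a removable cell. The corners and addable cells of $\lambda$ have distinct contents, and we name them by their contents. In increasing order they alternate, beginning and ending with an addable cell. We write $\lambda-b$ and $\lambda+g$ for the results of removing the corner $b$ and adding the cell $g$.

We use the following facts freely. Removing a corner $b$ makes $b$ addable and otherwise affects only the contents $b\pm1$. Each of $b\pm1$ is a corner of $\lambda-b$ exactly when it is not addable to $\lambda$. If $x<y$ are corners of $\lambda$, then $\lambda-x-y$ has a corner strictly between $x$ and $y$.

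For $D\subseteq[n-1]$, Gessel's \newword{fundamental quasisymmetric function} $F_D$ is the sum of the monomials $x_{i_1}\cdots x_{i_n}$ with $i_1\leq\cdots\leq i_n$ and $i_j<i_{j+1}$ for $j\in D$ \cite{Ges84}. The \newword{generating function} of a finite set $\A$ with a descent map $\Des$ is
\[ f_{\A} = \sum_{S\in\A} F_{\Des(S)} . \]
The set $\SYT(\lambda)$ of standard Young tableaux has generating function $s_\lambda$.

For a strict partition $\gamma$ of $n$, let $\SST(\gamma)$ be the set of \newword{signed standard tableaux}, that is, standard tableaux of shifted shape $\gamma$ in which any entries off the main diagonal may be marked. Encode such a tableau by $c_1,\ldots,c_n$, where $c_i$ is the content of the cell containing $i$, negated if $i$ is marked. Then $i$ is a descent when $c_i>c_{i+1}$, and the generating function of $\SST(\gamma)$ is the \newword{Schur $P$-function} $P_\gamma$ \cite{Ass18}.

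The $P_\gamma$ form a basis of $\mathbb{Q}[p_1,p_3,p_5,\ldots]$, and $P_\gamma-s_\gamma$ is a sum of Schur functions $s_\lambda$ with $\lambda<\gamma$ in dominance order; see \cite[III.8]{Mac95} and \cite{Ste89}. The function $P_n$ is the sum of all hook Schur functions of degree $n$, or equivalently of all $F_D$. The other expansions in degree at most $6$ are $P_{21}=s_{21}$, $P_{321}=s_{321}$ and
\begin{equation}
\begin{aligned}
  P_{31} &= s_{31}+s_{22}+s_{211}, \\
  P_{32} &= s_{32}+s_{311}+s_{221}, \\
  P_{41} &= s_{41}+s_{32}+s_{311}+s_{221}+s_{2111}, \\
  P_{42} &= s_{42}+s_{411}+s_{33}+2s_{321}+s_{222}+s_{3111}+s_{2211}, \\
  P_{51} &= s_{51}+s_{42}+s_{411}+s_{321}+s_{3111}+s_{2211}+s_{21111}.
\end{aligned}
\label{e:small}
\end{equation}

%
\section{Dual equivalence}
%

An \newword{isomorphism} between sets with descent maps and involutions is a bijection that preserves descents and intertwines the involutions.

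\begin{definition}[\cite{Ass15}]
  Let $\A$ be a finite set with a map $\Des$ to subsets of $[n-1]$. Involutions $\psi_2,\ldots,\psi_{n-1}$ of $\A$ form a \newword{dual equivalence} if $\psi_i$ and $\psi_j$ commute for $|i-j|\geq3$ and, for $0\leq i-h\leq 3$, every orbit of $\psi_h,\ldots,\psi_i$ has a single Schur function as its generating function with respect to the descents $h-1,\ldots,i$.
\end{definition}

The model is $\SYT(\lambda)$ with Haiman's involutions $d_i$, which act transitively \cite{Hai92}. We use it in a reversed form. Let $W(\lambda)$ be the set of words obtained by listing, from left to right, the contents of the entries $1,\ldots,n$ of a tableau in $\SYT(\lambda)$. Two occurrences of a letter $j$ are always separated by both $j-1$ and $j+1$, so any three consecutive letters are distinct. We number positions \emph{from the right}, writing $w=w_n\cdots w_2w_1$. Thus $w_1$ is a corner of $\lambda$, $w_2$ is a corner of $\lambda-w_1$, and so on. Put
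\[ \Des(w)=\{ i \mid w_{i+1}>w_i\} . \]
The $i$th involution of $W(\lambda)$ fixes $w$ if $w_{i+1}w_iw_{i-1}$ is monotone, and otherwise applies to these three letters a Knuth move
\[ yxz\leftrightarrow yzx \qquad\text{or}\qquad xzy\leftrightarrow zxy \qquad (x<y<z). \]
Evacuation replaces each descent $i$ by $n-i$ and conjugates $d_i$ to $d_{n+1-i}$, so $W(\lambda)$ is isomorphic to $\SYT(\lambda)$. The structure theorem for dual equivalence therefore reads as follows.

\begin{theorem}[{\cite[Theorems 3.7 and 4.2, Proposition 3.9]{Ass15}}]
  Every orbit of a dual equivalence is isomorphic to $W(\lambda)$ for a unique $\lambda$, and the isomorphism is unique.
  \label{thm:deg}
\end{theorem}

We call an orbit $m$ of $\psi_2,\ldots,\psi_{n-1}$ a \newword{node}, and $\lambda=\lambda(m)$ its \newword{shape}. Its elements are written $(m;w)$ with $w\in W(\lambda)$. Note that $\psi_i$ fixes an element exactly when both or neither of $i-1,i$ are descents, and otherwise toggles both.

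For $k\leq n$, the involutions $\psi_2,\ldots,\psi_{k-1}$ form a dual equivalence for $\Des\cap[k-1]$, whose nodes we call \newword{$k$-nodes}. Within a $k$-node, $m$ and $w_n\cdots w_{k+1}$ are fixed while $w_k\cdots w_1$ runs over a Knuth class. By the Robinson--Schensted--Knuth correspondence, the shape of the $k$-node is the shape of the insertion tableau of $w_k\cdots w_1$.

The \newword{pattern} of $w_k\cdots w_1$ records its ascents $\pat{U}$ and descents $\pat{D}$ from left to right. For example, an element with pattern $\pat{UUD}$ has a descent at $1$ but not at $2$ or $3$. The $4$-nodes of shapes $31$, $22$ and $211$ are, respectively,
\[ \pat{UUD}\ed{2}\pat{UDU}\ed{3}\pat{DUU}, \qquad \pat{DUD}\ed{2,3}\pat{UDU}, \qquad \pat{UDD}\ed{3}\pat{DUD}\ed{2}\pat{DDU}. \]

%
\section{A queer involution}
%

\begin{definition}
  A \newword{queer system} of degree $n\geq2$ is a set $\A$ with a dual equivalence $\psi_2,\ldots,\psi_{n-1}$ and an involution $\psi_0$ that commutes with $\psi_i$ for all $i\geq4$.

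  For $2\leq k\leq n$, a \newword{$k$-class} is an orbit of $\psi_0,\psi_2,\ldots,\psi_{k-1}$, regarded as a queer system of degree $k$ with descent map $\Des\cap[k-1]$. A \newword{class} is an $n$-class, and $\A$ is \newword{connected} if it has only one class. The system is \newword{$N$-local} if for every $k\leq\min(N,n)$ the generating function of each $k$-class is a single Schur $P$-function.
\end{definition}

In this language, a \newword{queer dual equivalence} \cite[Definition 5.1]{Ass21} is a $4$-local queer system satisfying the global axiom recalled in the introduction, and \cite[Theorem 6.4]{Ass21} says that such a system is $n$-local.

The standard example $\HH_\gamma$ is the set $\SST(\gamma)$ with the following involutions, from \cite{Ass18,Ass21}; see also \cite{Mar19}. The involution $d_0$ negates $c_2$. For $1<i<n$, the involution $d_i$ acts on the triple $(c_{i-1},c_i,c_{i+1})$. It fixes a monotone triple and negates the middle term of $(0,\pm1,0)$. In any other triple, it negates the largest and smallest terms if their absolute values differ by $1$, and exchanges them if not.

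\begin{theorem}[{\cite[Theorem 6.3]{Ass18}, \cite[Theorems 4.3 and 5.3, Proposition 5.4]{Ass21}}]
  Each $\HH_\gamma$ is a connected queer system with no nontrivial automorphism.
  \label{thm:standard}
\end{theorem}

Deleting the entries larger than $k$ identifies each $k$-class of $\HH_\gamma$ with some $\HH_\delta$, so $\HH_\gamma$ is $N$-local for all $N$.

Complementing all descent sets of a queer system conjugates shapes, negates words, and preserves $N$-locality. This is what we mean below by \emph{symmetry}.

In a $3$-local system, $\psi_0$ toggles the descent $1$, since $P_2=F_\varnothing+F_{\{1\}}$. Being connected, every $3$-class is therefore one of
\begin{equation}
  \pat{UD}\ed{0,2}\pat{DU}, \qquad\qquad \pat{UU}\ed{0}\pat{UD}\ed{2}\pat{DU}\ed{0}\pat{DD}.
  \label{e:three}
\end{equation}
In degree $4$, the system $\HH_4$ has one element of each pattern and $\psi_0$ changes only the last symbol, so that $\psi_0$ commutes with $\psi_3$. The system $\HH_{31}$ is
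\begin{equation}
  \pat{UUD}\ed{0,2}\pat{UDU}\ed{3}\pat{DUU}\ed{0}\pat{DUD}\ed{2,3}\pat{UDU}\ed{0}\pat{UDD}\ed{3}\pat{DUD}\ed{0,2}\pat{DDU}.
  \label{e:31}
\end{equation}
Call a queer system \newword{regular} if it is $4$-local and $\psi_0$ preserves $\Des\cap\{3,\ldots,n-1\}$. The $k$-classes of a regular system are regular.

\begin{lemma}
  Every $4$-class of a regular system is isomorphic to $\HH_4$ or $\HH_{31}$. Every $4$-local system of degree $n\neq4$ is regular.
  \label{lem:four}
\end{lemma}

\begin{proof}
  Consider a $4$-class of a $4$-local system. Suppose its generating function is $P_{31}$. Only the elements $\pat{DUU}$ and $\pat{UDD}$ are fixed by $\psi_2$. By \eqref{e:three}, $\psi_0$ joins them to one of the three pairs exchanged by $\psi_2$, and agrees with $\psi_2$ on the other two pairs. Connectedness forces the first pair to be the $4$-node of shape $22$, which gives \eqref{e:31}.

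  Suppose the generating function is $P_4$, and name the elements by their patterns. By \eqref{e:three}, $\psi_0$ matches $\{\pat{UUU},\pat{DUU}\}$ with $\{\pat{UUD},\pat{DUD}\}$, and matches $\{\pat{DDD},\pat{UDD}\}$ with $\{\pat{DDU},\pat{UDU}\}$. If neither matching toggles the descent $3$, we have $\HH_4$. This proves the first claim.

  For the second claim we may assume $n\geq5$. Since $\psi_0$ preserves the fixed set of each $\psi_i$ with $i\geq4$, at any given element it toggles either all or none of $3,\ldots,n-1$. So it suffices to show that neither matching toggles $3$. If both do, then $\{\pat{UUU},\pat{DUD},\pat{DDU},\pat{UDD}\}$ is closed under $\psi_0,\psi_2,\psi_3$, contradicting connectedness.

  By symmetry, it remains to exclude the case in which only the first matching does. Let $S=(m;w)$ be the element $\pat{DUU}$ and let $T=\psi_3S$. Then $\psi_0S=\psi_2T$ is $\pat{UUD}$, and $\psi_0T$ is $\pat{UDD}$. At $S$, the involution $\psi_0$ toggles $3$ and hence $4$. As $\psi_2$ never toggles $4$, $\psi_3$ must toggle $4$ at $S$. This means that $\psi_3$ exchanges $w_4$ and $w_3$ and that $w_5$ lies between them in value, so $\psi_4S=T$. Hence $\psi_4$ exchanges $\psi_0S$ and $\psi_0T$. This is impossible, since neither has a descent at $3$.
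\end{proof}

\begin{remark}
  In degree $4$ there are two connected $4$-local systems in which exactly one of the matchings toggles $3$. They are exceptions to the uniqueness stated in \cite[Lemma 5.7]{Ass21}. Both have generating function $P_4$, so they do not affect positivity.
\end{remark}

We can now describe all regular systems. Suppose we are given a finite set of nodes $m$ with shapes of size $n$ and, for each corner $b$ of each node, addable cells $b^-<b<b^+$ of its shape. These cells depend on $m$. Call $b$ \newword{raisable} if $b^+>b+1$ and \newword{lowerable} if $b^-<b-1$. Consider the following conditions.
\begin{itemize}
\item[(M1)] For each raisable corner $b$ of $m$ there is a node $R_bm$ of shape $\lambda(m)-b+b^+$, in which $(b^+)^-=b$. For each lowerable corner $b$ there is a node $L_bm$ of shape $\lambda(m)-b+b^-$, in which $(b^-)^+=b$. These satisfy $L_{b^+}R_bm=m$ and $R_{b^-}L_bm=m$.
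\item[(M2)] For corners $a<b$ of $m$, we have $a^+>b$ if and only if $b^-<a$.
\end{itemize}
No corner $a$ of $\lambda(m)-b$ equals $b^+$ or $b^-$. For a word $uab$ with last two letters $a,b$, set
\begin{equation}
  \psi_0(m;uab)=\begin{cases}
  (R_bm;\,uab^+) & \text{if } b<a<b^+,\\
  (L_bm;\,uab^-) & \text{if } b^-<a<b,\\
  (m;\,uba) & \text{otherwise.}
  \end{cases}
  \label{e:psi}
\end{equation}
We call the first two cases \newword{moves} and the third a \newword{swap}.

\begin{theorem}
  In every regular system, $\psi_0$ is given by \eqref{e:psi} for data satisfying \textup{(M1)} and \textup{(M2)}. Conversely, any such data define a regular system on $\bigsqcup_m W(\lambda(m))$.
  \label{thm:moves}
\end{theorem}

\begin{proof}
  Let $\A$ be regular. Fix $m,a,b$ and put $\nu=\lambda(m)-b-a$. The elements $(m;uab)$ with $u\in W(\nu)$ form an orbit of $\psi_4,\ldots,\psi_{n-1}$, which $\psi_0$ maps isomorphically to another such orbit. By Theorem~\ref{thm:deg}, $\psi_0(m;uab)=(m';ua'b')$ with $m',a',b'$ independent of $u$. From now on we omit irrelevant initial letters.

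  Both $a$ and $a'$ are addable to $\nu$. If $a\neq a'$, let $u$ end in a corner of $\nu$ between them. Then $\psi_0$ toggles the descent $2$, so by \eqref{e:three} it agrees with $\psi_2$ at this element. Hence $m'=m$ and $a'b'=ba$, a swap. If $a=a'$, then $b$ and $b'$ lie on opposite sides of $a$, because $\psi_0$ toggles $1$. In this case $m'$ has shape $\lambda(m)-b+b'$, so $m'\neq m$, and we have a move.

  We claim that if $\psi_0(m;cb)=(m';cb')$ is a move, then $\psi_0(m;ab)=(m';ab')$ for every corner $a$ of $\lambda(m)-b$ between $b$ and $b'$. After exchanging the roles of $m$ and $m'$ if necessary, and using symmetry, we may assume $b<a<c$. Choose a corner $e$ of $\lambda(m)-b-a-c$ with $a<e<c$. The element $S=(m;ecab)$ has pattern $\pat{UDD}$, and $\psi_3S=(m;eacb)$. Since $\psi_0\psi_3S$ is not in $m$, the $4$-class of $S$ is not \eqref{e:31}. So it is $\HH_4$, and
  \[ \psi_0S=\psi_3\psi_0\psi_3S=\psi_3(m';eacb')=(m';ecab'), \]
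  as claimed.

  By the claim, all moves at elements $(m;ab)$ with $a>b$ lead to the same $m'$ and $b'$, and they occur exactly when $a<b'$. If there is such a move, put $R_bm=m'$ and $b^+=b'$. If there is none, then $b+1$ is not a corner of $\lambda(m)-b$, since adjacent cells cannot be swapped. In that case $b+1$ is addable to $\lambda(m)$, and we put $b^+=b+1$. Define $b^-$ and $L_bm$ symmetrically. Then \eqref{e:psi} holds, and (M1) and (M2) express that $\psi_0$ is an involution.

  Conversely, suppose (M1) and (M2) hold. In the third case of \eqref{e:psi} we have $a\neq b\pm1$, so $a$ is a corner of $\lambda(m)$. Thus \eqref{e:psi} defines an involution. It commutes with $\psi_i$ for $i\geq4$, toggles the descent $1$, and preserves the descents beyond $2$. It toggles $2$ only where it agrees with $\psi_2$. It follows that every $3$-class appears in \eqref{e:three}.

  For the $4$-classes, let $S=(m;ecab)$ have pattern $\pat{UDD}$. Then $\psi_3S$ ends in $eacb$ if $e>a$ and in $ceab$ if $e<a$. Substituting in \eqref{e:psi} gives two alternatives.
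  \begin{itemize}
  \item[(I)] If $e>a$ and $b^+>c$, or $e<a<b^+$, or $e<b<b^+<a$, then $\psi_0\psi_3S=\psi_3\psi_0S$.
  \item[(II)] If $e>a$ and $b^+<c$, or $b<e<a$ and $b^+<a$, then $\psi_0\psi_3S=\psi_2\psi_3S$, and $\psi_0S$ lies in a $4$-node of shape $22$.
  \end{itemize}
  These are exhaustive: if $b^+<a$, then $\psi_0S$ ends in $ecba$, so $e\neq b$. The same alternatives hold for the pattern $\pat{DUU}$, by symmetry. In case (I), $\psi_0$ joins $4$-nodes of shapes $211$ and $31$ by two edges, and \eqref{e:three} completes the $4$-class to $\HH_4$. In a $4$-node of shape $22$, $\psi_2$ toggles $3$ and so differs from $\psi_0$. Its two elements are therefore joined by $\psi_0$ to elements $\pat{UDD}$ and $\pat{DUU}$. Both must fall under (II), and the $4$-class is \eqref{e:31}. Finally, $\psi_0$ joins $\pat{UUU}$ and $\pat{DDD}$ to $4$-nodes of shapes $31$ and $211$, so there are no other $4$-classes.
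\end{proof}

%
\section{Five and six letters}
%

Throughout this section $\A$ is regular. Two corners $a<b$ of a node are \newword{linked} if $a^+>b$. The linked pairs determine all the cells $b^{\pm}$: the cell $b^+$ is the addable cell just after the largest corner equal or linked to $b$, and symmetrically for $b^-$.

We say that $m$ and $R_bm$ are \newword{adjacent}, and we order the nodes by the relations $m<R_bm$. Raising increases the shape in dominance order and strictly increases the \newword{height} of a node, which is the sum of the contents of its cells. The same notions apply to the $k$-nodes of a $k$-class. By \eqref{e:psi}, if $1\in\Des(S)$, then the node of $\psi_0S$ is weakly above that of $S$. Hence
\begin{equation}
  \text{if $Z\leq Z'$ are $k$-nodes contained in the nodes $m$ and $m'$, then $m\leq m'$.}
  \label{e:monotone}
\end{equation}

The next lemma explains the number six: any two ways of raising a node can be seen in a single class on at most six letters.

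\begin{lemma}
  Let $x<y$ be raisable corners of $m$. Put $k=5$ if they are linked and $k=6$ if not. Then $k\leq n$, and some $k$-node of shape $(2,2,1^{k-4})$ in $m$ contains elements $S_x,S_y$, both with a descent at $1$, such that $\psi_0S_x\in R_xm$ and $\psi_0S_y\in R_ym$.
  \label{lem:two}
\end{lemma}

\begin{proof}
  Let $\lambda=\lambda(m)$. Both $y$ and $y^+$ are addable to $\lambda-y$, so $\lambda-y$ has a corner $z$ with $y<z<y^+$.

  Suppose $x^+>y$. Choose a corner $u$ of $\lambda-x-y$ with $x<u<y$, and then a corner $p$ of $\lambda-x-y-u-z$ with $u<p<z$. We have the Knuth moves
  \[ puxzy\sim puzxy\sim pzuxy\sim pzuyx . \]

  Suppose $x^+<y$. Choose a corner $u$ of $\lambda-x$ with $x<u<x^+$, then a corner $p$ of $\lambda-x-u-y$ with $u<p<y$, and then a corner $q$ of $\lambda-x-u-y-p-z$ with $p<q<z$. We have the Knuth moves
  \[ qpuxzy\sim qpuzxy\sim qpzuxy\sim qpzuyx\sim qzpuyx\sim qzpyux . \]

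  In each case the first word ends some element $S_y$ of $m$, and it is the column word of a tableau of shape $(2,2,1^{k-4})$. Let $S_x$ be the element obtained from $S_y$ by the displayed moves. Now apply \eqref{e:psi}.
\end{proof}

Say that a node is a \newword{linked hook} if its shape is a hook and it has either one corner or two linked corners. Raising or lowering a linked hook moves a cell between the end of the column and the end of the row, and produces another linked hook. So, in any degree $n$, a class containing a linked hook is a \newword{hook chain}
\[ (n) > (n-1,1) > \cdots > (1^n), \]
with generating function $P_n$.

Table~\ref{tab:nodes} lists the neighbors of the other nodes in degrees $5$ and $6$, as read off from (M1). For a shape with two corners, $\bullet$ means linked and $\circ$ means not linked. For the shape $321$, the superscript lists rows whose corners are pairwise linked, no other pair being linked. The degree $6$ half assumes that linking is transitive, which excludes one further possibility for $321$. For example, $32^\bullet$ has corners $0,2$ with $0^+=2^+=3$ and $0^-=2^-=-2$. So $R_0$, $L_0$ and $L_2$ lead to the shapes $41$, $311$ and $221$.

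\begin{table}[ht]
\[
\begin{array}[t]{l|l|l}
  \text{node} & \text{above} & \text{below}\\ \hline
  41^\circ & & 32^\bullet\\
  32^\bullet & 41^\circ & 311^\circ,\ 221^\bullet\\
  32^\circ & & 311^\circ\\
  311^\circ & 32^\bullet\text{ or }32^\circ & 221^\bullet\text{ or }221^\circ\\
  221^\circ & 311^\circ & \\
  221^\bullet & 32^\bullet,\ 311^\circ & 2111^\circ\\
  2111^\circ & 221^\bullet &
\end{array}
\qquad
\begin{array}[t]{l|l|l}
  \text{node} & \text{above} & \text{below}\\ \hline
  51^\circ & & 42^\bullet\\
  42^\bullet & 51^\circ & 411^\circ,\ 321^{123}\\
  42^\circ & & 411^\circ,\ 33\\
  411^\circ & 42^\bullet\text{ or }42^\circ & 321^{123}\text{ or }321^{12}\\
  33 & 42^\circ & 321^{23}\\
  321^{123} & 42^\bullet,\ 411^\circ & 3111^\circ,\ 2211^\bullet\\
  321^{12} & 411^\circ & 222\\
  321^{23} & 33 & 3111^\circ\\
  321^{\varnothing} & & \\
  222 & 321^{12} & 2211^\circ\\
  3111^\circ & 321^{123}\text{ or }321^{23} & 2211^\bullet\text{ or }2211^\circ\\
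  2211^\circ & 222,\ 3111^\circ & \\
  2211^\bullet & 321^{123},\ 3111^\circ & 21111^\circ\\
  21111^\circ & 2211^\bullet &
\end{array}
\]
\caption{\label{tab:nodes}Adjacent nodes in degrees $5$ and $6$, omitting linked hooks.}
\end{table}

\begin{lemma}
  For a connected regular system of degree $5$, the following are equivalent:
  \begin{enumerate}
  \item the generating function is a Schur $P$-function;
  \item at most one node has shape $221$;
  \item the two nodes above each node $221^\bullet$ are adjacent.
  \end{enumerate}
  When they hold, there is a unique maximal node.
  \label{lem:five}
\end{lemma}

\begin{proof}
  By \eqref{e:small}, (1) implies (2). Assume (2), and let $Z$ be a node $221^\bullet$. Let $X$ be the node $32^\bullet$ above it and $Y$ the node $311^\circ$ below $X$. The node below $Y$ has shape $221$, so it is $Z$. This gives (3).

  Assume (3). If there is a node $221^\bullet$, it lies on a triangle $32^\bullet,311^\circ,221^\bullet$. By Table~\ref{tab:nodes}, this triangle and its neighbors $41^\circ$ and $2111^\circ$ make up the whole system, and the generating function is $P_{41}$. If there is no $221^\bullet$, then there is no $32^\bullet$, $41^\circ$ or $2111^\circ$. The system is then a hook chain or a chain $32^\circ>311^\circ>221^\circ$, giving $P_5$ or $P_{32}$. Each of the three has a unique maximal node.
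\end{proof}

\begin{lemma}
  Suppose $\A$ is $5$-local. If $x,y$ are linked raisable corners of $m$, then $R_xm$ and $R_ym$ are adjacent. Moreover, linking is transitive on distinct corners of any node.
  \label{lem:transitive}
\end{lemma}

\begin{proof}
  Take $S_x,S_y$ as in Lemma~\ref{lem:two}. The nodes $m$, $R_xm$, $R_ym$ have distinct shapes, so $\psi_0S_x$ and $\psi_0S_y$ lie in two distinct $5$-nodes just above the $5$-node containing $S_x$ and $S_y$. These are adjacent by Lemma~\ref{lem:five}. Hence $\psi_0$ sends an element of $R_xm$ into $R_ym$, which proves the first claim.

  Now let $x<y<z$ be corners. If $x$ and $z$ are linked, then $y$ is linked to both, by (M2). If $y$ is linked to both but $x$ and $z$ are not linked, then $x<y<x^+<z<y^+$. So $x,y$ are linked and raisable, and the shape of $R_xm$ has two cells, $y$ and $x^+$, outside the shape of $R_ym$. This contradicts the first claim.
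\end{proof}

\begin{lemma}
  The generating function of a connected $5$-local system of degree $6$ is a Schur $P$-function if and only if at most one node has shape $2211$. In that case there is a unique maximal node.
  \label{lem:six}
\end{lemma}

\begin{proof}
  One direction follows from \eqref{e:small}. For the other, Table~\ref{tab:nodes} applies by Lemma~\ref{lem:transitive}. A hook chain gives $P_6$ and an isolated node $321^\varnothing$ gives $P_{321}$, so we may exclude these.

  Suppose there is a node $321^{123}$. The two nodes above it are adjacent by Lemma~\ref{lem:transitive}, and by symmetry so are the two below it. These five nodes and their neighbors $51^\circ$ and $21111^\circ$ make up the whole system, giving $P_{51}$.

  Otherwise there is no $42^\bullet$, $51^\circ$, $2211^\bullet$ or $21111^\circ$. Every node then has exactly two neighbors, and the nodes form a cycle that repeats the sequence
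  \begin{equation}
    42^\circ>33>321^{23}>3111^\circ>2211^\circ<222<321^{12}<411^\circ<42^\circ .
    \label{e:octagon}
  \end{equation}
  Since $2211$ occurs only once, the cycle is an octagon, giving $P_{42}$. In every case there is a unique maximal node.
\end{proof}

%
\section{Schur $P$-positivity}
%

We now pass from six letters to arbitrary degree. Let $\A$ be regular and $6$-local, let $x<y$ be raisable corners of a node $m$, and take $k,S_x,S_y$ as in Lemma~\ref{lem:two}. By Lemmas~\ref{lem:five} and \ref{lem:six}, the $k$-class of $S_x$ and $S_y$ has a unique maximal $k$-node. The $k$-nodes of $\psi_0S_x$ and $\psi_0S_y$ are both joined to it by increasing chains. In view of \eqref{e:monotone}, this has two consequences.
\begin{itemize}
\item[(C1)] The nodes $R_xm$ and $R_ym$ have a common upper bound.
\item[(C2)] The elements $\psi_0S_x$ and $\psi_0S_y$ are joined by a path that uses only $\psi_0,\psi_2,\ldots,\psi_{k-1}$ and visits only nodes strictly above $m$.
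\end{itemize}

\begin{lemma}
  A connected, regular, $6$-local system has a unique maximal node, and its shape is strict.
  \label{lem:top}
\end{lemma}

\begin{proof}
  We use Newman's diamond argument \cite{New42} to show, by downward induction on height, that each node $m$ lies weakly below exactly one maximal node. This is clear if $m$ is maximal. Otherwise each $R_xm$ lies below exactly one maximal node, and by (C1) this node does not depend on $x$. Adjacent nodes therefore lie below the same maximal node, and connectedness gives uniqueness. In a maximal node, $b+1=b^+$ is addable for every corner $b$, so no two rows have equal length.
\end{proof}

\begin{theorem}
  Two connected, regular, $6$-local systems whose maximal nodes have the same shape are isomorphic.
  \label{thm:unique}
\end{theorem}

\begin{proof}
  Call the systems $\A$ and $\B$, and let $\A_t$ and $\B_t$ be the unions of their nodes of height at least $t$. By downward induction on $t$, we construct a bijection $\theta$ from the nodes of $\A_t$ to those of $\B_t$ that preserves shapes and all cells $b^+$, and commutes with every $R_b$. We begin by matching the maximal nodes.

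  Suppose $\theta$ has been constructed for $t$. It preserves linked pairs, and hence also the cells $b^-$. Extend it to elements by $\theta(m;w)=(\theta m;w)$. This map commutes with $\psi_2,\ldots,\psi_{n-1}$. By \eqref{e:psi} and (M1), for $S\in\A_t$,
  \begin{equation}
    \text{$\psi_0S$ and $\psi_0\theta S$ have the same word, and $\theta\psi_0S=\psi_0\theta S$ whenever $\psi_0S\in\A_t$.}
    \label{e:partial}
  \end{equation}

  Let $m$ be a node of $\A$ of height $t-1$. It is not maximal, so it has a raisable corner $x$. Put
  \[ m_x=L_{x^+}\,\theta(R_xm). \]
  This node of $\B$ has the same shape as $m$ and the same cell $x^+$, and $R_xm_x=\theta(R_xm)$.

  We claim that $m_x=m_y$ for any two raisable corners $x<y$. Take $k,S_x,S_y$ as in Lemma~\ref{lem:two}, and put
  \[ T_x=\psi_0\theta\psi_0S_x\in m_x, \qquad T_y=\psi_0\theta\psi_0S_y\in m_y . \]
  The path in (C2) lies in $\A_t$, so by \eqref{e:partial} its image under $\theta$ is a path using the same involutions. Hence $T_x$ and $T_y$ lie in one $k$-class of $\B$. Again by \eqref{e:partial}, they have the same words as $S_x$ and $S_y$, so each lies in a $k$-node of shape $(2,2,1^{k-4})$. By \eqref{e:small}, a $k$-class of $\B$ contains at most one $k$-node of this shape. So $T_x$ and $T_y$ lie in the same $k$-node, and $m_x=m_y$.

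  Define $\theta m$ to be this common node. Apply the same construction to $\theta^{-1}$. Computing it at $\theta m$ with the corner $x$ returns $m$, and likewise with the two systems exchanged, so the two extensions are mutually inverse. In particular, $m$ and $\theta m$ have the same raisable corners, and hence the same cells $b^+$. This completes the induction. Once $\A_t=\A$ and $\B_t=\B$, \eqref{e:partial} shows that $\theta$ is an isomorphism.
\end{proof}

We arrive at the main result.

\begin{theorem}
  For a queer system $\A$ of any degree $n$, the following are equivalent:
  \begin{itemize}
  \item[(a)] for every $k\leq n$, the generating function of each $k$-class is a Schur $P$-function;
  \item[(b)] $\A$ is $6$-local;
  \item[(c)] $\A$ is $4$-local, the coefficient of $s_{221}$ is at most $1$ in each $5$-class, and the coefficient of $s_{2211}$ is at most $1$ in each $6$-class.
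  \end{itemize}
  When they hold, $f_\A$ is Schur $P$-positive. If moreover $\A$ is regular, which is automatic for $n\neq4$, then every class is isomorphic to some $\HH_\gamma$.
  \label{thm:main}
\end{theorem}

\begin{proof}
  First let $\A$ be regular and $6$-local, and consider one class. By Lemma~\ref{lem:top}, its maximal node has a strict shape $\gamma$. The system $\HH_\gamma$ is also connected, regular and $6$-local. Its node of shape $\gamma$ is maximal, because $s_\gamma$ is the leading term of $P_\gamma$ in dominance order. By Theorem~\ref{thm:unique}, the class is isomorphic to $\HH_\gamma$, and (a) follows.

  For $n\leq4$ the three conditions coincide. For $n\geq5$, each implies regularity by Lemma~\ref{lem:four}. We have just shown that (b) implies (a), and (a) implies (c) by \eqref{e:small}. Finally, (c) implies (b) by Lemma~\ref{lem:five} applied to the $5$-classes and then Lemma~\ref{lem:six} applied to the $6$-classes.
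\end{proof}

In particular, the global axiom of \cite{Ass21} need only be imposed for $k\leq6$, since \cite[Theorem 6.4]{Ass21} in those degrees then gives (b). We also obtain the coefficients.

\begin{corollary}
  If $\A$ is regular and $6$-local, then the coefficient of $P_\gamma$ in $f_\A$ is the number of dual equivalence classes $m$ of shape $\gamma$ such that $\psi_0S\in m$ for every $S\in m$ with $1\in\Des(S)$.
  \label{cor:rule}
\end{corollary}

\begin{proof}
  By \eqref{e:psi}, these are the maximal nodes of shape $\gamma$.
\end{proof}

%
\section{Fewer than six letters}
%
\label{sec:sharp}

Three letters give very little. The set $\SYT(2,2)$ with $\psi_0=\psi_2$ is $3$-local, and its generating function $s_{22}$ is not a linear combination of $P_4$ and $P_{31}$. Four letters give everything except the signs.

\begin{theorem}
  The generating function of a $4$-local system is an integer combination of Schur $P$-functions.
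  \label{thm:span}
\end{theorem}

\begin{proof}
  We may assume $n\geq5$, so that the system is regular. Let $f$ be its generating function. Fix $2\leq k\leq n$, a partition $\nu$ of $n-k$, and $v\in W(\nu)$. By \eqref{e:psi}, the elements whose words begin with $v$ form a union of $k$-classes. By the Pieri rules, this union contains $\langle f,s_\nu h_k\rangle$ $k$-nodes of shape $(k)$ and $\langle f,s_\nu e_k\rangle$ $k$-nodes of shape $(1^k)$. Both numbers count its hook chains, so they are equal. Thus $h_k^\perp f=e_k^\perp f$ for all $k$.

  The operators $\sum_k t^kh_k^\perp$ and $\sum_k t^ke_k^\perp$ are the substitutions $p_r\mapsto p_r+t^r$ and $p_r\mapsto p_r-(-t)^r$. Hence $f$ is invariant under $p_r\mapsto p_r+t^r+(-t)^r$. Iterating, it is unchanged when $2(t_1^r+\cdots+t_n^r)$ is added to $p_r$ for every even $r$. For even $r\leq n$ these increments are algebraically independent, so $f\in\mathbb{Q}[p_1,p_3,\ldots]$. The coefficients of $f$ in the $P_\gamma$ are integers, by unitriangularity with respect to the Schur basis.
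\end{proof}

To construct a $5$-local example, we use the following criterion.

\begin{lemma}
  Suppose that in every node of a regular system, linking is transitive and no two linked corners are both raisable. Then the system is $5$-local.
  \label{lem:criterion}
\end{lemma}

\begin{proof}
  Transitivity has two consequences. First, corners $a<b$ of a node satisfy $a^+\leq b^+$, with equality if they are linked. Second, in a node $R_bm$ every corner $a<b$ has $a^+\leq b$. Indeed, otherwise $a$ would be linked to the new corner $g$, contradicting $g^-=b$.

  We verify Lemma~\ref{lem:five}(3) for each $5$-class. Let $Z$ be a $5$-node of type $221^\bullet$ inside a node $m$. Its element of pattern $\pat{DDUD}$ ends in a column word $ecadb$, where
  \[ a<c<e,\qquad a<b<d,\qquad c<d . \]
  Put $g=b^+$. Applying $\psi_0$ gives $(m;ecabd)$ if $g<d$ and $(R_bm;ecadg)$ if $g>d$. This element lies in the $5$-node $Y$ of shape $311$ above $Z$. Let $S$ be the element of $Z$ with pattern $\pat{UDUD}$, so that $\psi_0S$ lies in the $5$-node of shape $32$ above $Z$. Let $T$ be the element of $Y$ with pattern $\pat{UUDD}$. It suffices to show that $\psi_0S$ and $\psi_0T$ lie in the same node and that their last five letters have the same insertion tableau.

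  Equal letters $j$ are separated by both $j-1$ and $j+1$. So $e\neq d$, and $e\neq g$ when $g>d$. Also, $b\in\{c,e\}$ forces $d=b+1<g$, and $b=c$ forces $d<e$. If $c<b$ and $e<d$, then $S$ ends in $edcba$. Here the corners $a,b$ of $m$ must be linked, since otherwise $\psi_0S=\psi_2S\in Z$. In this case $a^+=g$, and $b$ is not raisable, so $g=b+1<d$. The following list of cases is therefore complete. Its last two columns give the common node and the rows of the common insertion tableau.
  \[
  \begin{array}{l|c|c|c|c}
    \text{case} & S\mapsto\psi_0S & T\mapsto\psi_0T & \text{node} & \text{tableau}\\ \hline
    g<d<e,\ b<c & ceadb\mapsto ceabd & acedb\mapsto acebd & m & abd/ce\\
    g<d<e,\ c<b & ceadb\mapsto ceabd & cbeda\mapsto cbead & m & abd/ce\\
    d<e<g & ceadb\mapsto ceadg & cegda\mapsto cegad & R_bm & adg/ce\\
    d<g<e & ceadb\mapsto ceadg & cdega\mapsto cdeag & R_bm & adg/ce\\
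    e<d,\ b<g<c & edacb\mapsto edabc & aedcb\mapsto aedbc & m & abc/ed\\
    e<d,\ b<c<g<d & edacb\mapsto edacg & aedcb\mapsto aedcg & R_bm & acg/ed\\
    e<d<g,\ b<c & edacb\mapsto edacg & edgca\mapsto edgac & R_bm & acg/ed\\
    c<e<b<d & edcba\mapsto edcbg & ebdca\mapsto ebdcg & R_am & cbg/ed\\
    c<b<e<d & edcba\mapsto edcbg & cedba\mapsto cedbg & R_am & cbg/ed
  \end{array}
  \]
  Each arrow is an instance of \eqref{e:psi}. The swap at $T$ uses $a^+\leq g$ in the second row, and $a^+\leq b$ in the third, fourth and seventh rows.
\end{proof}

\begin{theorem}
  There is a $4$-local system with generating function $P_{42}-P_{321}$, and there is a $5$-local system with generating function $P_{532}-P_{4321}$. In particular, Schur $P$-positivity fails if either multiplicity condition is dropped from Theorem~\ref{thm:main}\textup{(c)}.
  \label{thm:sharp}
\end{theorem}

\begin{proof}
  In the octagon \eqref{e:octagon}, replace $321^{12}$ and $321^{23}$ by a single node of shape $321$ whose linked pairs are $\{-2,0\}$ and $\{0,2\}$. Conditions (M1) and (M2) still hold. By Theorem~\ref{thm:moves} we obtain a regular system, with generating function $P_{42}-s_{321}=P_{42}-P_{321}$. It has only one node of shape $2211$.

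  For the second system, take the fourteen nodes in Fig.~\ref{fig:example}. The nodes $A$ and $B$ have shape $4321$, with corners $-3,-1,1,3$. The linked pairs are $\{-3,-1\}$ and $\{1,3\}$ in $A$, and $\{-1,1\}$ in $B$. No other node has linked corners. Writing $b\to b^-$ for each lowerable corner, the nodes to the left of $A$ and $B$ have
  \[
  \begin{array}{lll}
    532:\ 4\to2,\ -1\to-3; \quad & 442:\ 2\to0,\ -1\to-3; \quad & 5311:\ 4\to2,\ 1\to-1;\\
    433:\ 0\to-3; & 4411:\ 2\to-1; & 5221:\ 4\to1 .
  \end{array}
  \]
  These are the nine edges in the left half of the figure. Reversed, they are exactly the ways of raising these six nodes, $A$ and $B$. The right half is the conjugate of the left half. So (M1) and (M2) hold, and the system is $5$-local by Theorem~\ref{thm:moves} and Lemma~\ref{lem:criterion}.

  \begin{figure}[ht]
    \begin{center}
      \begin{tikzpicture}[xscale=1.9,yscale=0.6]
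        \node at (0,0) (a) {$532$};
        \node at (1,1) (b1) {$442$};
        \node at (1,-1) (b2) {$5311$};
        \node at (2,2) (c1) {$433$};
        \node at (2,0) (c2) {$4411$};
        \node at (2,-2) (c3) {$5221$};
        \node at (3,1) (A) {$A$};
        \node at (3,-1) (B) {$B$};
        \node at (4,2) (d1) {$3331$};
        \node at (4,0) (d2) {$4222$};
        \node at (4,-2) (d3) {$43111$};
        \node at (5,1) (e1) {$3322$};
        \node at (5,-1) (e2) {$42211$};
        \node at (6,0) (f) {$33211$};
        \foreach \x/\y in {a/b1,a/b2,b1/c1,b1/c2,b2/c2,b2/c3,c1/A,c3/A,c2/B,A/d1,A/d3,B/d2,d1/e1,d2/e1,d2/e2,d3/e2,e1/f,e2/f}
          \draw[thick,color=violet,->] (\x) -- (\y);
      \end{tikzpicture}
      \caption{\label{fig:example}A $5$-local system that is not Schur $P$-positive. Arrows point to lower nodes.}
    \end{center}
  \end{figure}

  All the shapes are dominated by $532$, and the only other strict partition dominated by $532$ is $4321$. By Theorem~\ref{thm:span} and unitriangularity, the generating function is $P_{532}+cP_{4321}$ for some integer $c$. By the hook length formula, the system has
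  \[ 2\,(450+252+567+210+300+525+768)=6144 \]
  elements. On the other hand, $|\SST(5,3,2)|=2^7\cdot54=6912$ and $|\SST(4,3,2,1)|=2^6\cdot12=768$. Hence $c=-1$.
\end{proof}

%
\section{Odd involutions}
%
\label{sec:odd}

The route to local axioms proposed in \cite[\S8]{Ass21} asks for involutions $\psi'_2=\psi_0,\psi'_3,\ldots,\psi'_{n-1}$ with two properties.
\begin{itemize}
\item[(O1)] For $0\leq i-h\leq3$, every orbit of $\psi_h,\psi'_h,\ldots,\psi_i,\psi'_i$ has a single Schur $P$-function as its generating function with respect to the descents $h-1,\ldots,i$.
\item[(O2)] For $|i-j|\geq3$, $\psi'_i$ commutes with $\psi_j$ and $\psi'_j$.
\end{itemize}
Assaf reports solutions for $n\leq7$. The odd involutions are meant to be compositions of the given ones, and we call a family \newword{admissible} if $\psi'_iS$ always lies in the orbit of $S$ under $\psi_0,\psi_2,\ldots,\psi_i$. If a $2$-local system has an admissible family, then the case $h=2$ of (O1) says that it is $6$-local. So the proposed conditions do imply Schur $P$-positivity, by Theorem~\ref{thm:main}. However, they cannot be met on all the standard systems.

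\begin{proposition}
  No admissible family on $\HH_{64}$ satisfies \textup{(O1)} and \textup{(O2)}.
\end{proposition}

\begin{proof}
  Suppose there is one. We first show that for $i\geq5$, the involution $\psi'_i$ preserves $|c_1|,\ldots,|c_{i-2}|$. It commutes with $d_0,d_2,\ldots,d_{i-3}$, so it maps each $(i-2)$-class bijectively onto another. Since it preserves the fixed sets of these involutions, at each element it either preserves or complements $\Des\cap[i-3]$. The choice is constant on the $(i-2)$-class, because $d_0$ always toggles $1$ and $d_j$ toggles $j$ whenever it acts nontrivially. Negating $c_1,\ldots,c_{i-2}$ commutes with the same involutions and complements these descents. After composing with this negation if necessary, we have an isomorphism between standard systems of degree $i-2$. They have the same generating function, so they are equal, and the map is the identity by Theorem~\ref{thm:standard}.

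  Now let $S\in\SST(6,4)$ be encoded by $(0,1,2,3,4,0,1,2,3,5)$. Let $K$ be its orbit under $d_i,\psi'_i$ for $i=7,8,9$, and let $K'\subseteq K$ be its orbit for $i=7,8$. As $S$ has no descent among $6,\ldots,9$, the generating functions in (O1) are $P_5$ for $K$ and $P_4$ for $K'$. By admissibility and the previous paragraph, every element of $K'$ has $c_{10}=5$ and $(|c_6|,\ldots,|c_9|)=(0,1,2,3)$. So the eight elements of $K'$ are exactly the eight elements of $K$ with no descent at $9$.

  The element of $K'$ with descents at $6,7,8$ ends in $(0,-1,-2,-3,5)$. Applying $d_9,d_8,d_7$ in turn gives an element $T\in K$ ending in $(0,5,-1,-2,-3)$. By (O1), the orbit of $T$ under $d_9,\psi'_9$ contains an element with no descent at $9$, which must lie in $K'$. But $|c_7|=5$ throughout this orbit, while $|c_7|=1$ on $K'$. This is a contradiction.
\end{proof}

\end{document}
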